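\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}{Claim}[section]
\newtheorem{lemma}{Lemma}[section]
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\numberwithin{equation}{section}
\begin{document}

\title{Self-averaging and the thermodynamic limit of randomly charged polymers with unscreened Coulomb forces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We study a three-dimensional polymer with excluded volume whose $n$ monomers carry quenched i.i.d.\ charges of mean zero and interact through the full Coulomb potential. We show that the free energy is self-averaging at every temperature, with fluctuations of order at most $n^{5/6}$. This answers a question raised by Garel, Orland and Pitard. We also prove that the free energy per monomer has an almost sure deterministic limit for the bead--spring chain, the lattice ring and the unfolded lattice chain. Earlier results of this kind for quenched sequences concern short-range forces.
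\end{abstract}

\paragraph{AMS.} 82D60, 82B44, 60K35

\section{Introduction}

Let $\omega_1,\omega_2,\ldots$ be i.i.d.\ {\it charges} with values in a finite set $\mathbb A\subset[-1,1]$. Their common law $p$ has mean zero and variance $\sigma^2$; the standard example is the fair law on $\{-1,1\}$. A {\it conformation} of length $n$ is a sequence $x=(x_1,\ldots,x_n)$ of points of $\mathbb R^3$ with $x_1=0$ and $|x_i-x_j|\ge1$ for $i\ne j$. Its Coulomb energy is
$$H(x,\omega):=\sum_{1\le i<j\le n}\frac{\omega_i\omega_j}{|x_i-x_j|}.$$
An {\it ensemble} is a nonzero measure $\mu$ on conformations of length $n$, with total mass $|\mu|\le1$. Its {\it free energy} at inverse temperature $\beta>0$ is the random variable
$$F(\mu):=-\ln\int e^{-\beta H(x,\omega)}\,\mu(dx).$$
We consider four sequences of ensembles $\mu_n$, and write $F_n=F(\mu_n)$.
\begin{itemize}
\item The {\it lattice chain} gives mass $6^{-(n-1)}$ to every self-avoiding nearest-neighbour walk on $\mathbb Z^3$ with $n$ vertices.
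\item The {\it ring} is its restriction to walks with $|x_n|=1$. Here $n\ge4$ is even.
\item The {\it unfolded chain} is its restriction to walks whose first coordinate attains its minimum at $x_1$ and its maximum at $x_n$.
\item The {\it bead--spring chain} is the law of a random walk in $\mathbb R^3$ with step density $w$, restricted to conformations. We assume that $w(z)\ge c\,e^{-|z|^2/c}$ and $\int e^{c|z|}w(z)\,dz<\infty$ for some $c>0$. Harmonic springs are the usual choice.
\end{itemize}
Nearly straight conformations (nearly straight double strands for the ring) show that $|\mu_n|\ge e^{-Cn}$ in all four models. Unless stated otherwise, $C$ denotes a constant depending only on $\beta$ and $w$.

Polymers of this kind are called {\it polyampholytes}. They have been studied in physics as models of charged proteins and synthetic copolymers \cite{EKP,HJ,KLK,KK1,KK2}. That work computes disorder averages and treats the free energy as extensive. Garel, Orland and Pitard \cite{GOP} pointed out in their review that ``it is not clear that the free energy of the chain is self averaging in the presence of Coulomb forces''.

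The rigorous results we know of do not reach this case. Self-averaging has been proved for some lattice copolymers with contact interactions \cite{OTW,JOTW,SW}. The charged polymer of the probability literature has an on-site interaction \cite[Chapter 8]{dH}. Thermodynamic limits with Coulomb forces go back to Lieb and Lebowitz \cite{LL}, and Blanc and Lewin \cite{BL} allow quenched disorder. Those systems contain mobile charges, whereas here every charge is tied to a prescribed place on the chain.

It is convenient to include a self-energy and to put
\begin{equation}\label{G}
G(\mu):=F(\mu)+\beta\sum_{i=1}^n\omega_i^2,\qquad G_n:=G(\mu_n).
\end{equation}
We shall see that $G(\mu)\ge0$. We prove two theorems.

\begin{theorem}\label{conc}
For every ensemble $\mu$ of length $n$, every $\beta>0$ and every $s\ge0$,
\begin{equation}\label{tail}
P\Big(\big|\sqrt{G(\mu)}-\sqrt{EG(\mu)}\big|>10\,n^{1/3}\sqrt{\beta(1+s)}\Big)\le2e^{-s}.
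\end{equation}
Consequently, in all four models $E|F_n-EF_n|\le Cn^{5/6}$, and almost surely $F_n-EF_n=O(n^{5/6}\sqrt{\ln n})$.
\end{theorem}

\begin{theorem}\label{limit}
For the bead--spring chain, the ring and the unfolded chain, and for every $\beta>0$, there is a finite constant $f$, depending on the model, such that
$$F_n/n\longrightarrow f\qquad\text{almost surely and in }L^1.$$
Moreover, $f\le EF_n/n+Cn^{-1/19}$ for every permitted length $n$.
\end{theorem}

Three comments place these results.
\begin{enumerate}
\item Changing one charge can change $H$ by order $n^{2/3}$. McDiarmid's inequality \cite{McD}, which suffices for contact forces, therefore bounds the fluctuations only by $n^{7/6}$. Its replacement is Lemma \ref{transfer}, which combines Marton's coupling \cite{Marton} with the positivity of the Coulomb energy. The scale $n^{1/3}$ in (\ref{tail}) cannot be improved for general ensembles; see the example in Section \ref{change}.
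\item The law of the charges need not be symmetric, and a sample need not be neutral. There is no restriction on the temperature, and Section \ref{cons} treats ground states.
\item For the unrestricted lattice chain we prove self-averaging, but {\it not} the convergence of $EF_n/n$. An end of this chain can be enclosed by other monomers, and then our gluing does not apply. Buried ends are an obstacle even for contact attraction without disorder; compare \cite{HH}. We can handle them when the bonds are springs.
\end{enumerate}

\section{Confidence bounds, ground states and excess charge}\label{cons}

The constant in (\ref{tail}) is explicit, so one sample gives a confidence interval for $EG_n/n$. With probability at least $1-\varepsilon$,
$$\Big|\sqrt{G_n/n}-\sqrt{EG_n/n}\Big|\le\delta:=10\,n^{-1/6}\sqrt{\beta\big(1+\ln(2/\varepsilon)\big)}.$$
In the three models of Theorem \ref{limit}, the same event gives
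$$f\le\big(\sqrt{G_n/n}+\delta\big)^2-\beta\sigma^2+Cn^{-1/19}.$$

In a lattice model, let $U_n:=\min_xH(x,\omega)$ be the ground-state energy. Then
$$0\le F_n/\beta-U_n\le(n\ln6)/\beta.$$
Letting $\beta\to\infty$ in (\ref{tail}), we see that (\ref{tail}) holds with $G(\mu)$ replaced by $U_n+\sum_i\omega_i^2$ and $\beta$ replaced by $1$. So $U_n$ is self-averaging. For the ring and the unfolded chain, the sequence $EU_n/n$ is a uniform limit of the convergent sequences $EF_n/(\beta n)$. Hence $U_n/n$ converges almost surely to a constant.

\medskip
\noindent{\bf Remark.} Take fair charges $\pm1$ and condition on $\sum_{i\le n}\omega_i=Q_n$, where $Q_n=o(n^{2/3})$ has the parity of $n$. This event has probability $e^{-D_n}$ with $D_n=o(n^{1/3})$. Apply (\ref{tail}) with $s=s_n$, where $s_n-D_n\to\infty$ and $s_n=o(n^{1/3})$. It follows that $(F_n-EF_n)/n\to0$ in conditional probability. Thus the bulk free energy is the same on both sides of the Rayleigh scale $Q_n\asymp\sqrt n$, at which the shape of the polymer is predicted to change \cite{KK1}.

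\section{Proofs of the main results}

\subsection{The energy as a norm}

Write $\langle\rho,\rho'\rangle=\iint|y-y'|^{-1}\rho(dy)\rho'(dy')$ for the Coulomb inner product, which is positive definite. Following Onsager \cite{Onsager}, let $\lambda_z$ be the unit charge spread uniformly over the sphere of radius $1/2$ about $z$. For a conformation $x$, let $K_x$ be the matrix with entries $\langle\lambda_{x_i},\lambda_{x_j}\rangle$. By Newton's theorem these equal $1/|x_i-x_j|$ off the diagonal and $2$ on it. Hence
$$W(x,\omega):=\tfrac12\,\omega^{T}K_x\,\omega=H(x,\omega)+\sum_i\omega_i^2$$
is a nonnegative quadratic form in $\omega\in\mathbb R^n$, and $G(\mu)=-\ln\int e^{-\beta W}d\mu\ge0$.

\begin{claim}\label{norm}
For every conformation of length $n$, the operator norm of $K_x$ is at most $3n^{2/3}$.
\end{claim}

\begin{proof}
It suffices to bound each row sum. The open balls $B_j$ of radius $1/2$ about the points $x_j$ are disjoint and have volume $\pi/6$. The mean of $|y-x_i|^{-1}$ over $B_j$ is $1/|x_i-x_j|$ for $j\ne i$, by harmonicity, and it is $3$ for $j=i$. Among sets of volume $n\pi/6$, the integral of $|y-x_i|^{-1}$ is largest for the ball of radius $R=n^{1/3}/2$ about $x_i$. So the $i$-th row sum is at most $(6/\pi)\,2\pi R^2=3n^{2/3}$.
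\end{proof}

For a probability measure $\nu\ll\mu$, let $D(\nu|\mu)=\int\ln(d\nu/d\mu)\,d\nu$. This is nonnegative because $|\mu|\le1$. The Gibbs variational principle says that
\begin{equation}\label{gibbs}
G(\mu)=\min_\nu\Big\{\beta\int W(x,\omega)\,\nu(dx)+D(\nu|\mu)\Big\},
\end{equation}
with the minimum attained at the {\it Gibbs measure} $\nu_\omega\propto e^{-\beta W}\mu$. Taking $\nu=\mu/|\mu|$ and using $EH(x,\omega)=0$, we get $EG(\mu)\le\beta n-\ln|\mu|$. In particular, in the four models
\begin{equation}\label{linear}
0\le EG_n\le Cn.
\end{equation}

\subsection{Changing the law of the charges}\label{change}

In this subsection $P=p^{\otimes n}$, and $E_Q$ is expectation when $\omega$ has law $Q$.

\begin{lemma}\label{transfer}
Let $Q,Q'\ll P$ be laws on $\mathbb A^n$, and put $D=D(Q|P)+D(Q'|P)$. For every ensemble $\mu$ of length $n$,
$$\Big|\sqrt{E_QG(\mu)}-\sqrt{E_{Q'}G(\mu)}\Big|\le10\,n^{1/3}\sqrt{\beta(1+D)}.$$
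\end{lemma}

\begin{proof}
Draw $\omega'$ from $Q'$, and then draw a conformation $x$ from $\nu_{\omega'}$. With fresh randomness, construct $\omega_1,\ldots,\omega_n$ in turn, as in \cite{Marton}. Let
$$\pi_i=Q(\,\cdot\,|\,\omega_1,\ldots,\omega_{i-1}),\qquad\pi_i'=Q'(\,\cdot\,|\,\omega'_1,\ldots,\omega'_{i-1})$$
be the conditional laws of the $i$-th charge, and put
$$q_i=\Big(1-\frac{\pi_i(\omega_i')}{\pi_i'(\omega_i')}\Big)_+ .$$
With probability $1-q_i$ set $\omega_i=\omega_i'$. Otherwise draw $\omega_i$ from the normalized measure $(\pi_i-\pi_i')_+$. Given the first $i-1$ terms of both sequences, $\omega_i'$ has law $\pi_i'$, and therefore $\omega_i$ has law $\pi_i$. So $\omega$ has law $Q$.

We first bound the probabilities $q_i$. For laws on $\mathbb A$ write $h(\pi,\pi')=\sum_a(\sqrt{\pi(a)}-\sqrt{\pi'(a)})^2$. By Jensen's inequality,
$$h(\pi,p)\le-2\ln\sum_a\sqrt{\pi(a)p(a)}\le D(\pi|p).$$
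Given the first $i-1$ terms of both sequences, the mean of $q_i^2$ is
$$\sum_{a:\,\pi_i(a)<\pi_i'(a)}\frac{(\pi_i'(a)-\pi_i(a))^2}{\pi_i'(a)}\le4h(\pi_i,\pi_i')\le8D(\pi_i|p)+8D(\pi_i'|p).$$
The chain rule for relative entropy now gives
\begin{equation}\label{q}
\sum_iEq_i^2\le8D,\qquad\text{and hence}\qquad\sum_iEq_i\le\sqrt{8nD}.
\end{equation}

Next we bound the energy of the error $\xi=\omega-\omega'$. Let $\mathcal F_i=\sigma(\omega',x,\omega_1,\ldots,\omega_i)$ and $b_i=E(\xi_i|\mathcal F_{i-1})$. Then $|b_i|\le2q_i$ and $E(\xi_i^2|\mathcal F_{i-1})\le4q_i$. By Claim \ref{norm} and (\ref{q}),
$$E\,b^TK_xb\le3n^{2/3}\cdot4\cdot8D=96\,n^{2/3}D.$$
The variables $\xi_i-b_i$ are martingale differences, and $K_x$ is $\mathcal F_0$-measurable. So only the diagonal of $K_x$ contributes to their energy:
$$E\,(\xi-b)^TK_x(\xi-b)=2\sum_iE(\xi_i-b_i)^2\le8\sqrt{8nD}\le12\,n^{2/3}(1+D).$$
By Minkowski's inequality,
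$$v:=\sqrt{\beta\,EW(x,\xi)}\le\frac{\sqrt{96}+\sqrt{12}}{\sqrt2}\,n^{1/3}\sqrt{\beta(1+D)}\le10\,n^{1/3}\sqrt{\beta(1+D)}.$$

Finally, put $u=\sqrt{\beta EW(x,\omega')}$ and $d=E\,D(\nu_{\omega'}|\mu)\ge0$, so that $E_{Q'}G(\mu)=d+u^2$. Use $\nu_{\omega'}$ in (\ref{gibbs}) as a trial measure for the charges $\omega$. Given $\omega'$, the variables $x$ and $\omega$ are independent. Applying Minkowski's inequality again, we obtain
$$E_QG(\mu)\le d+\beta EW(x,\omega)\le d+(u+v)^2\le\big(\sqrt{d+u^2}+v\big)^2.$$
This is one of the two inequalities. The other follows by exchanging $Q$ and $Q'$.
\end{proof}

\paragraph{The proof of Theorem \ref{conc}.}
Write $G=G(\mu)$, and let $t=10n^{1/3}\sqrt{\beta(1+s)}$ and $A=\{\sqrt G>\sqrt{EG}+t\}$. Suppose $P(A)>e^{-s}$. Then $Q=P(\cdot|A)$ satisfies $D(Q|P)<s$ and $\sqrt{E_QG}>\sqrt{EG}+t$. This contradicts Lemma \ref{transfer} with $Q'=P$. The event $\{\sqrt G<\sqrt{EG}-t\}$ is treated in the same way, which proves (\ref{tail}).

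Outside these two events, $|G-EG|\le t(2\sqrt{EG}+t)$. By (\ref{linear}) and integration over $s$,
\begin{equation}\label{moments}
E|G_n-EG_n|\le Cn^{5/6},\qquad EG_n^2\le Cn^2.
\end{equation}
Taking $s=2\ln n$ and using the Borel--Cantelli lemma gives $G_n-EG_n=O(n^{5/6}\sqrt{\ln n})$ almost surely. By Hoeffding's inequality, the sum in (\ref{G}) has fluctuations of smaller order. So both bounds hold for $F_n$.\ \rule{0.5em}{0.5em}

\medskip
\noindent{\bf Example.} Take fair charges $\pm1$ and an ensemble with $|\mu|\ge e^{-Cn}$ whose conformations lie in a ball of radius $Cn^{1/3}$. Let $\lambda$ be the uniform unit charge on a concentric sphere of radius $R=Cn^{1/3}+1$, and let $S=\sum_i\omega_i$. For $\rho=\sum_i\omega_i\lambda_{x_i}$ we have $\langle\rho,\lambda\rangle=S/R$ and $\langle\lambda,\lambda\rangle=1/R$. By the Cauchy--Schwarz inequality, $G(\mu)\ge\beta S^2/(2R)$. For $1\le s\le n$, the event $|S|\ge\sqrt{sn}$ has probability at least $e^{-Cs}$. On it, $\sqrt{G(\mu)}$ is at least a constant times $n^{1/3}\sqrt s$. This exceeds $2\sqrt{EG(\mu)}$ once $s$ is a large multiple of $n^{1/3}$. In that range, (\ref{tail}) is sharp up to constants.

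\medskip
The next claim lets us fix a small amount of information about the conformation in advance. Splitting the configurations into few classes and applying a concentration inequality to each is a device used for sequence alignment in \cite{Alexander,LMT}. Here Lemma \ref{transfer} takes the place of McDiarmid's inequality.

\begin{claim}\label{classes}
Let an ensemble $\mu$ of length $n$ be the sum of ensembles $\mu^1,\ldots,\mu^k$. Then
$$\min_j\sqrt{EG(\mu^j)}\le\sqrt{EG(\mu)+\ln k}+10\,n^{1/3}\sqrt{\beta(1+\ln k)}.$$
\end{claim}

\begin{proof}
Let $J=J(\omega)$ be the first index minimizing $G(\mu^j)$. Then $G(\mu^J)\le G(\mu)+\ln k$. If $p_j:=P(J=j)>0$, Lemma \ref{transfer} gives
$$\sqrt{EG(\mu^j)}\le\sqrt{E\big(G(\mu^j)\,|\,J=j\big)}+10\,n^{1/3}\sqrt{\beta\big(1+\ln(1/p_j)\big)}.$$
Average with the weights $p_j$. The claim follows from the concavity of the square root and the inequality $\sum_jp_j\ln(1/p_j)\le\ln k$.
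\end{proof}

\subsection{Gluing two polymers}

We join two polymers by a short connecting strand. Their mutual energy is controlled by summation by parts. For a conformation $x$ of length $a$ with charges $\omega$, put
$$\ell=\sum_{i<a}|x_{i+1}-x_i|,\qquad M=\max_{k\le a}|\omega_1+\cdots+\omega_k|.$$
Define $\ell'$ and $M'$ in the same way for a conformation $y$ of length $b$ with charges $\omega'$. By Doob's inequality, $EM^2\le4a$ and $EM'^2\le4b$.

\begin{claim}\label{abel}
Let $r>0$. Suppose that $\kappa$ is a smooth function on a convex set containing all the differences $y_j-x_i$, and that $|\nabla^k\kappa|\le Cr^{-1-k}$ there for $k=0,1,2$. Then
$$\Big|\sum_{i,j}\omega_i\omega_j'\,\kappa(y_j-x_i)\Big|\le\frac{CMM'}{r}\Big(1+\frac{\ell}{r}\Big)\Big(1+\frac{\ell'}{r}\Big).$$
\end{claim}

\begin{proof}
With $S_i=\omega_1+\cdots+\omega_i$, we have $\sum_i\omega_it_i=S_at_a-\sum_{i<a}S_i(t_{i+1}-t_i)$ for any numbers $t_i$. Apply this identity in $i$ and then in $j$. Each resulting term is a product of two partial sums with a value, a first difference or a mixed second difference of $\kappa$. The first differences are at most $Cr^{-2}|x_{i+1}-x_i|$ or $Cr^{-2}|y_{j+1}-y_j|$. The mixed differences are at most $Cr^{-3}|x_{i+1}-x_i|\,|y_{j+1}-y_j|$. Summing these bounds proves the claim. The bound also holds if $y$ is first moved by an isometry, since this does not change $\ell'$.
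\end{proof}

Put $\gamma=3/4$ for the ring and the unfolded chain, and $\gamma=8/19$ for the bead--spring chain.

\begin{lemma}\label{glue}
In each of these three models, let $a,b,N$ be permitted lengths, with $N$ large, such that $m:=N-a-b$ satisfies $N^\gamma/10\le m\le N^\gamma$. Then
\begin{equation}\label{sub}
EG_N\le EG_a+EG_b+CN^{18/19}.
\end{equation}
\end{lemma}

\begin{proof}
In each model we construct a trial measure for (\ref{gibbs}). It consists of two blocks, of lengths $a$ and $b$, and $m$ connecting monomers. The blocks occupy deterministic sets of indices. Each block is drawn from its own Gibbs measure, so the two blocks, together with their charges, are independent. No position will depend on the charges of the connecting monomers. These charges are centred and independent, so they add exactly $\sigma^2m$ to the mean of $W$.

\medskip
{\it The unfolded chain.} Follow the first block $x$ by $m$ monomers in direction $e_1$, and then by the second block translated to start at $x_a+(m+1)e_1$. The result is an unfolded chain, and it determines both blocks. Its relative entropy is the sum of those of the blocks, plus $(m+1)\ln6$.

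The blocks are separated by a slab of width at least $r:=m$. Apply Claim \ref{abel} to $\kappa(z)=1/|z|$ on the half-space where the first coordinate is at least $r$. Since $\ell,\ell'\le N$, the mean absolute mutual energy of the blocks is at most $CN^3/r^3\le CN^{3/4}$. Thus (\ref{sub}) holds, even with error $CN^{3/4}$.

\medskip
{\it The ring.} We use Hammersley's concatenation of polygons \cite{Hammersley}, but must first make the place of attachment independent of the charges. Let $\mu_a^+$ be the restriction of $\mu_a$ to rings with $x_a=e_2$ and with all first coordinates at most $0$.

Every ring has an edge $\{x_i,x_{i+1}\}$, with indices modulo $a$, in the plane where its first coordinate is maximal. Indeed, at a vertex of that plane at most one of the two edges can point in direction $-e_1$. Choose the first such $i$, and classify the rings by $i$ and $x_i-x_{i+1}$. There are at most $4a$ classes.

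Within one class, relabel cyclically so that $x_{i+1}$ comes first. Translate this vertex to the origin, and rotate about the first axis so that the last vertex is $e_2$. This maps the class injectively into the support of $\mu_a^+$. It preserves distances, and a fixed relabelling preserves the law of the charges. Hence $EG(\mu_a^+)$ is at most the mean of $G$ for any class. By Claim \ref{classes} and (\ref{linear}),
\begin{equation}\label{plus}
EG(\mu_a^+)\le EG_a+Ca^{5/6}\sqrt{\ln a}.
\end{equation}

Now $m=2r$ is even. Let $\tau$ be the reflection which replaces the first coordinate $t$ by $r+1-t$. Draw $x$ and $y$ from the Gibbs measures of $\mu_a^+$ and $\mu_b^+$, and form
$$x_1,\ldots,x_a,\quad e_2+e_1,\ldots,e_2+re_1,\quad\tau y_b,\ldots,\tau y_1,\quad re_1,\ldots,e_1.$$
The charges used to draw $y$ are those of its positions in this list, read backwards. The list is a ring of length $N$, and it determines $x$ and $y$. The blocks are again separated by a slab of width at least $r$. As for the unfolded chain,
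$$EG_N\le EG(\mu_a^+)+EG(\mu_b^+)+CN^{3/4}.$$
Together with (\ref{plus}), this gives (\ref{sub}).

\medskip
{\it The bead--spring chain.} The ends may now be buried, so we allow the blocks to interpenetrate. Put $r=N^{13/19}$. Fix a smooth probability density $g$ supported in $\{1\le|z|\le2\}$. Given the blocks $x$ and $y$, let $u=x_a+rZ$, where $Z$ has density $g$. The second block will be placed at $y+u$.

Let $A$ be the event that every point of $y+u$ is at distance at least $2$ from every point of $x$. For all $x$ and $y$, its complement has probability at most
$$\varepsilon:=CN^2/r^3=CN^{-1/19}\le1/2.$$
In the trial measure, $u$ is conditioned on $A$.

We first estimate the energy. Let $\rho=\sum_i\omega_i\lambda_{x_i}$ and $\rho'_u=\sum_j\omega_j'\lambda_{y_j+u}$. Without conditioning, the mean of $\langle\rho,\rho_u'\rangle$ over $u$ is
$$I:=\sum_{i,j}\omega_i\omega_j'\,\kappa(y_j-x_i),\qquad\text{where }\kappa(z)=E_u\langle\lambda_0,\lambda_{z+u}\rangle.$$
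The function $\psi(z)=\int g(z')|z+z'|^{-1}dz'$ is bounded together with its first two derivatives, and $\kappa$ is an average of translates of $r^{-1}\psi(\cdot/r)$. So Claim \ref{abel} applies on all of $\mathbb R^3$.

Let $\bar\ell=\int\ell\,d\nu_\omega$. The entropy inequality and the exponential moment of $w$ give
$$c\,\bar\ell\le D(\nu_\omega|\mu_a)+\ln\int e^{c\ell}d\mu_a\le G_a+Ca.$$
By (\ref{moments}), $E\bar\ell^{\,2}\le CN^2$. The Cauchy--Schwarz inequality then gives $E[M(1+\ell/r)]\le CN^{3/2}/r$, and the same bound holds for the second block. By independence,
$$E|I|\le CN^3/r^3=CN^{18/19}.$$

The quantity $\frac12\langle\rho+\rho_u',\rho+\rho_u'\rangle$ is nonnegative for every $u$. On $A$ it is the energy $W$ of the two blocks together. Its conditional mean given $A$ is therefore at most
$$\frac{W(x,\omega)+W(y,\omega')+|I|}{1-\varepsilon}.$$
The mean energy of each block is at most $CN$, by (\ref{gibbs}) and (\ref{linear}). So, on average, the joint energy exceeds the sum of the two separate energies by at most $CN^{18/19}$.

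It remains to place the connecting monomers $z_1,\ldots,z_m$. Put $z_0=x_a$ and $z_{m+1}=u$. For $1\le j\le m$ let
$$t_j=x_a+\frac{j}{m+1}(u-x_a).$$
For large $N$, these points are at mutual distance at least $r/(m+1)\ge2$. Consider the vectors $v$ for which some $t_j+v$ lies within distance $2$ of a monomer of either block. They form a set of volume at most $\frac{4\pi}3\cdot8mN$. Hence some $v$ with $|v|\le3(mN)^{1/3}$ lies outside this set.

Every choice of $z_j$ within distance $1/4$ of $t_j+v$ then gives a conformation, and
\begin{equation}\label{springs}
\sum_{j=0}^m|z_{j+1}-z_j|^2\le C\Big(\frac{r^2}{m}+(mN)^{2/3}+m\Big)\le C_0N^{18/19}.
\end{equation}
Thus the set of all $(z_1,\ldots,z_m)$ that give a conformation and satisfy (\ref{springs}) has volume at least $(\pi/48)^m$. Draw the connecting monomers uniformly from this set.

Given $x$ and $y$, the density of $(u,z_1,\ldots,z_m)$ is at most $e^{Cm}$. On conformations, $\mu_N$ factorizes as
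$$\mu_a(dx)\,\mu_b(dy)\prod_{j=0}^mw(z_{j+1}-z_j)\,dz_1\cdots dz_m\,du.$$
By (\ref{springs}) and the lower bound on $w$, the product is at least $\exp(-CN^{18/19})$. So the relative entropy of the trial measure exceeds the sum of those of the blocks by at most $CN^{18/19}$. Combining this with the energy estimate in (\ref{gibbs}) proves (\ref{sub}).
\end{proof}

\paragraph{The proof of Theorem \ref{limit}.}
We use the following theorem of de Bruijn and Erd\H{o}s \cite[Theorem 23]{BE}. Let $\varphi$ be positive and increasing, with $\int_1^\infty\varphi(t)t^{-2}dt<\infty$. If $B_{k+l}\le B_k+B_l+\varphi(k+l)$ whenever $k/2\le l\le2k$, then $B_k/k$ converges in $[-\infty,\infty)$.

For large $k$, let $N(k)$ be the largest permitted length not exceeding $k-k^\gamma$, and put $B_k=EG_{N(k)}$. For the remaining $k$ put $B_k=0$. For large $k$ and $l$,
$$N(k+l)-N(k)-N(l)=k^\gamma+l^\gamma-(k+l)^\gamma+O(1).$$
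If $k/2\le l\le2k$, the main term divided by $(k+l)^\gamma$ lies between $3^{-\gamma}(1+2^\gamma)-1$ and $2^{1-\gamma}-1$. For both values of $\gamma$, these numbers belong to $(0.17,0.5)$. Hence Lemma \ref{glue} applies. After enlarging $C$ to cover finitely many small cases,
\begin{equation}\label{B}
B_{k+l}\le B_k+B_l+C(k+l)^{18/19}\qquad(k/2\le l\le2k).
\end{equation}
Since $B_k\ge0$, the ratio $B_k/k$ has a finite limit $g_\infty$. The function $N(k)$ takes every large permitted value, and $N(k)/k\to1$. Therefore $EG_n/n\to g_\infty$.

By (\ref{G}), $EF_n/n\to f:=g_\infty-\beta\sigma^2$. Theorem \ref{conc} upgrades this to convergence of $F_n/n$ almost surely and in $L^1$.

Finally, apply (\ref{B}) with $l=k$, and sum along $k,2k,4k,\ldots$. This gives $g_\infty\le B_k/k+Ck^{-1/19}$. For a large permitted length $n$, choose $k$ with $N(k)=n$. Then $k\ge n$ and $B_k\ge0$, so
$$f\le EF_n/n+Cn^{-1/19}.$$
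Enlarging $C$ covers the small values of $n$.\ \rule{0.5em}{0.5em}

\end{document}
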